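\documentclass{article}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[a4paper, margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*)}

\newcommand{\defeq}{\coloneqq}
\let\epsilon\varepsilon
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bone}{\mathbf{1}}
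\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ns}{ns}
\DeclareMathOperator{\cost}{cost}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1.}\enspace\ignorespaces}

\begin{document}

\title{Clique minimization is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-weighted graph \(H\) is \emph{clique-minimizing} if
\[
    \hom(G,H)\ge\prod_{v\in V(G)}\hom(K_{d_v+1},H)^{\frac1{d_v+1}}
\]
for every graph \(G\), where \(d_v\) is the degree of \(v\). Lee and Seo proved that antiferromagnetic models have this property and asked for a characterization of all models that do. We show that the property is undecidable, even when \(H\) is a simple graph. For each sufficiently large fixed \(d\), it is also undecidable whether \(K_{d+1}\) minimizes \(\hom(G,H)^{1/v(G)}\) among \(d\)-regular graphs, and no algorithm approximates the infimum of this quantity within a constant factor. The proof expresses local statistics of bounded-degree graphs as homomorphism counts and then applies the uncomputability of sofic values, due to Bowen, Chapman, Lubotzky, and Vidick. The same construction gives a graph \(H\) for which the Petersen graph is the only connected counterexample to the inequality. In the positive direction, we prove a converse to the Lee--Seo theorem: a model with a loop stays clique-minimizing under all blow-ups and rescalings if and only if it is antiferromagnetic.
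\end{abstract}

\section{Introduction}

Among graphs with prescribed degrees, disjoint unions of cliques often have the fewest configurations of a given kind. Cutler and Radcliffe \cite{CR14} proved this for independent sets in regular graphs, and Sah, Sawhney, Stoner, and Zhao \cite{SSSZ19} extended it to all degree sequences. For proper colorings of regular graphs it is a theorem of Csikv\'ari; see \cite{Zha17}. Lee and Seo \cite{LS26} recently found a common explanation for these results.

To state it, call a symmetric matrix \(H\) with nonnegative entries a \emph{model}, and call its index set \(I\) the set of \emph{spins}. A graph is identified with its adjacency matrix. For a finite simple graph \(G\) with \(v(G)\) vertices and degrees \(d_v\), put
\[
    \hom(G,H)\defeq\sum_{\phi\colon V(G)\to I}\ \prod_{uv\in E(G)}H(\phi(u),\phi(v)),
    \qquad
    \kappa_H(G)\defeq\prod_{v\in V(G)}\hom(K_{d_v+1},H)^{1/(d_v+1)}.
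\]
The model \(H\) is \emph{clique-minimizing} if
\begin{equation}\label{eq:cm}
    \hom(G,H)\ge\kappa_H(G)
\end{equation}
for every \(G\), and it is \emph{antiferromagnetic} if it has at most one positive eigenvalue, counted with multiplicity. The theorem of Lee and Seo \cite[Theorem~1.1]{LS26} says that the second property implies the first. They also gave clique-minimizing models that are not antiferromagnetic, such as tensor products and bipartite graphs, and they raised the following question \cite[Problem~6.1]{LS26}.
\begin{center}
    \emph{Exactly which models are clique-minimizing?}
\end{center}
Our main result is that this question has no effective answer.

\begin{theorem}\label{thm:main}
There is no algorithm that decides whether a given finite simple graph \(H\) is clique-minimizing.
\end{theorem}

In particular, the clique-minimizing graphs cannot be described by a spectral condition, or by any other condition that can be checked from \(H\) in finite time. Since a failure of \eqref{eq:cm} can always be confirmed by a finite computation, the theorem also limits what sufficient conditions can achieve.

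\begin{corollary}\label{cor:logic}
The following hold for simple graphs \(H\).
\begin{enumerate}
\item No computable function of \(v(H)\) bounds the order of a smallest counterexample to \eqref{eq:cm}, when a counterexample exists.
\item No algorithm lists exactly the clique-minimizing graphs.
\item If \textup{ZFC} is consistent, then some graph is clique-minimizing but cannot be proved to be so in \textup{ZFC}.
\end{enumerate}
\end{corollary}

\subsection{A gap version and regular graphs}

Theorem~\ref{thm:main} is not caused by near-equality in \eqref{eq:cm}, by large degrees, or by irregular source graphs. The problem stays undecidable when the degree is fixed and the inequality is promised either to hold or to fail by an exponential factor.

\begin{theorem}\label{thm:gap}
There is \(d_0\) such that the following holds for all \(d\ge d_0\) and \(C>1\). No algorithm halts on every \((d+1)\)-partite graph \(H\) containing \(K_{d+1}\), accepts whenever \textup{(A)} holds, and rejects whenever \textup{(B)} holds.
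\begin{enumerate}
\item[\textup{(A)}] Every connected non-complete graph \(G\) of maximum degree at most \(d\) has \(\hom(G,H)\ge C^{v(G)}\kappa_H(G)\).
\item[\textup{(B)}] Some triangle-free \(d\)-regular graph \(G\) has \(\hom(G,H)\le C^{-v(G)}\kappa_H(G)\).
\end{enumerate}
\end{theorem}

The classical form of the minimization problem \cite{Csi16,Zha17} asks for
\[
    m_d(H)\defeq\inf\bigl\{\hom(G,H)^{1/v(G)}: G\text{ is \(d\)-regular}\bigr\}.
\]

\begin{corollary}\label{cor:regular}
Fix \(d\ge d_0\). It is undecidable whether \(K_{d+1}\) attains \(m_d(H)\) for a given simple graph \(H\). Moreover, for each \(C>1\), no algorithm computes \(m_d(H)\) within a factor of \(C\).
\end{corollary}

The construction behind Theorem~\ref{thm:gap} also lets us prescribe the counterexample, and this works in small degree.

\begin{theorem}\label{thm:unique}
Let \(d\ge2\), and let \(G_0\) be a triangle-free \(d\)-regular graph in which any two distinct non-adjacent vertices are joined by a path of length three. Then there is a simple graph \(H\) such that \(G_0\) is the only connected graph violating \eqref{eq:cm}.
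\end{theorem}

For this \(H\), the graph \(G_0\) is the unique connected graph attaining \(m_d(H)\). One may take \(G_0\) to be the Petersen graph. For any \(d\ge2\), one may take the Andr\'asfai graph, that is, the Cayley graph of \(\ZZ_{3d-1}\) with connection set \(\{d,\dots,2d-1\}\).

\subsection{A converse to the antiferromagnetic theorem}

A characterization does become possible if we ask that \eqref{eq:cm} survive two elementary operations, namely duplicating a spin and rescaling a spin. A \emph{rescaled blow-up} of a model \(H\) on \(I\) is a model of the form
\[
    H'(i,j)=y_iy_j\,H(\psi(i),\psi(j)),\qquad i,j\in I',
\]
where \(I'\) is a finite nonempty set, \(\psi\colon I'\to I\) is any map, and all \(y_i\) are positive. We say that \(H\) is \emph{robustly clique-minimizing} if all its rescaled blow-ups are clique-minimizing.

\begin{theorem}\label{thm:robust}
Let \(H\) be a model that has a nonzero diagonal entry or has all its entries in \(\{0,1\}\). Then \(H\) is robustly clique-minimizing if and only if \(H\) is antiferromagnetic or \(\hom(K_3,H)=0\).
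\end{theorem}

The case \(\hom(K_3,H)=0\) is degenerate, because then \(\kappa_H(G)=0\) as soon as \(G\) has a vertex of degree at least two. So for these models, antiferromagnetism is exactly the condition that forces cliques to be minimizers robustly. Lee and Seo observed that their inequality with an arbitrary fugacity vector at each vertex characterizes antiferromagnetism, by testing it on a single edge. That test is not available for \eqref{eq:cm}, where a single edge always gives equality.

\subsection{Related work}

The corresponding maximization problem is surveyed in \cite{Zha17}. Sah, Sawhney, Stoner, and Zhao \cite{SSSZ20} proved that positive semidefinite models satisfy the reverse of \eqref{eq:cm}. Sernau \cite{Ser18} used tensor products and other graph operations to build targets that are maximized by neither \(K_{d+1}\) nor \(K_{d,d}\). Less is known about minimization. Besides the models for which cliques are optimal, Csikv\'ari \cite{Csi16} studied models whose infimum is approached by graphs of large girth. Theorem~\ref{thm:unique} produces minimizers of neither type.

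Undecidability has appeared before in the study of homomorphism inequalities. Ioannidis and Ramakrishnan \cite{IR95} and Hatami and Norine \cite{HN11} proved, by reductions from Hilbert's tenth problem, that one cannot decide whether a given inequality between homomorphism counts or densities holds for all targets. There the inequality is the input. Here the inequality is fixed, the target is the input, and the quantifier runs over source graphs. Our source of undecidability is the work of Bowen, Chapman, Lubotzky, and Vidick \cite{BCLV24} and Bowen, Chapman, and Vidick \cite{BCV25}, which builds on \cite{JNVWY20} and refutes the Aldous--Lyons conjecture \cite{AL07}. We use it as a black box. Theorems~\ref{thm:unique} and~\ref{thm:robust} do not depend on it.

\subsection{Proof strategy}

The logarithm of the ratio between the two sides of \eqref{eq:cm} is additive under tensor products of targets. We can therefore build a target from several factors, each of which measures one feature of \(G\).

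The first factor charges a penalty at each vertex of \(G\) at which a given pattern appears as a homomorphic image. It is a weighted version of the universal targets of H\"aggkvist and Hell \cite{HH93}, in which a spin describes the neighborhood of a vertex and so certifies that a pattern is absent. We add a convex term that forces each vertex to report its true degree. Such penalties alone cannot make a regular graph violate \eqref{eq:cm}, because every pattern maps to a large enough clique, so cliques pay the most. The second factor repairs this. It is a high-temperature Ising model, which rewards triangles. The fact that such models detect local subgraph counts is familiar from \cite{BCKL13}. With a suitable balance of the two factors, only triangle-free \(d\)-regular regions of \(G\) can contribute negatively.

Next we encode finite actions of a free group as triangle-free regular graphs, by a replacement construction in the spirit of \cite{HN04}. The main difficulty is that a homomorphism may fold a pattern. We use gadgets in which any two vertices are joined by several paths of length three. Such a gadget cannot fold without creating a triangle, and two copies of it in a graph of maximum degree \(d\) are equal or disjoint. An arbitrary graph \(G\) can then be decoded into a group action, and \eqref{eq:cm} becomes an upper bound on the sofic value of a subgroup test.

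\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation and states the result we need on subgroup tests. Section~\ref{sec:realize} constructs the targets and proves Theorem~\ref{thm:unique}. Section~\ref{sec:encode} describes the encoding, and Section~\ref{sec:undecidable} deduces the undecidability results. Theorem~\ref{thm:robust} is proved in Section~\ref{sec:robust}, and Section~\ref{sec:remarks} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, and \([m]\defeq\{1,\dots,m\}\). Let \(\cG_d\) be the class of nonempty simple graphs of maximum degree at most \(d\). In such a graph, a ball of radius \(r\) has at most \((d+1)^r\) vertices. We write \(t_v\) for the number of triangles containing \(v\), and \(T(G)=\frac13\sum_vt_v\) for the number of triangles in \(G\). The notation \((P,o)\to(G,v)\) means that some homomorphism from \(P\) to \(G\) sends \(o\) to \(v\).

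A vertex is \emph{simplicial} if its neighborhood is a clique. Equivalently, \((K_{d_v+1},o)\to(G,v)\). Let \(\ns(G)\) be the number of non-simplicial vertices of \(G\).

\begin{lemma}\label{lem:simplicial}
Let \(G\in\cG_d\) be connected and not complete.
\begin{enumerate}
\item Every vertex \(v\) is equal or adjacent to a non-simplicial vertex, which can be chosen to lie in a triangle if \(v\) does. In particular, \(\ns(G)\ge v(G)/(d+1)\).
\item Every vertex of degree \(d\) is non-simplicial.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that \(v\) is simplicial. Its closed neighborhood \(Q\) is a clique and is not all of \(V(G)\), so some \(u\in Q\setminus\{v\}\) has a neighbor outside \(Q\). Then \(u\) is non-simplicial and \(d_v<d_u\le d\). If \(v\) lies in a triangle, then \(\abs{Q}\ge3\), so \(u\) lies in one too.
\end{proof}

If \(H\) contains \(K_{d+1}\) and \(G\in\cG_d\), then both sides of \eqref{eq:cm} are positive, and we define the \emph{surplus}
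\[
    s_H(G)\defeq\log\hom(G,H)-\log\kappa_H(G).
\]
The surplus is additive over connected components and vanishes on cliques. If \(H\) is also \((d+1)\)-partite, then \(\kappa_H(G)=0\) for every \(G\notin\cG_d\). Thus,
\begin{equation}\label{eq:criterion}
    \text{such an \(H\) is clique-minimizing}\iff s_H(G)\ge0\text{ for all connected non-complete }G\in\cG_d.
\end{equation}

We will pass through models with vertex weights. A \emph{weighted model} consists of a model \(W\) on a spin set \(I\) and positive weights \((\lambda_\sigma:\sigma\in I)\). Its partition function is
\[
    Z_G\defeq\sum_{\sigma\colon V(G)\to I}\ \prod_{v\in V(G)}\lambda_{\sigma_v}\prod_{uv\in E(G)}W(\sigma_u,\sigma_v).
\]
The partition function of a tensor product of weighted models is the product of their partition functions.

\medskip

A \emph{subgroup test} is a triple \(\cT=(k,K,f)\), where \(K\) is a finite set of reduced words in the free group on generators \(s_1,\dots,s_k\), and \(f\) assigns a rational number in \([0,1]\) to each subset of \(K\). Given an action of this free group on a finite nonempty set \(X\), let
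\[
    f(x)\defeq f(\{w\in K:wx=x\})\quad\text{for }x\in X,
    \qquad
    \val(\cT,X)\defeq\frac1{\abs X}\sum_{x\in X}f(x).
\]
The \emph{sofic value} \(\val(\cT)\) is the supremum of \(\val(\cT,X)\) over all finite actions. In \cite{BCLV24}, a test is a probability distribution on finitely many \(\{0,1\}\)-valued functions of this kind, and our \(f\) is their average.

\begin{theorem}[\cite{BCLV24,BCV25}]\label{thm:sofic}
There is no algorithm that, given a subgroup test \(\cT\) and a rational \(\eta>0\), outputs a number within \(\eta\) of \(\val(\cT)\).
\end{theorem}

\section{Local statistics as homomorphism counts}\label{sec:realize}

Fix \(d\ge2\). A \emph{pattern system} is a finite list \(\cP\) of triples \((P,o,b)\), where \(P\) is a connected graph, \(o\in V(P)\), and \(b\in[0,1]\cap\QQ\). For a vertex \(v\) of a graph \(G\), let \(p(G,v)\) be the largest \(b\) such that, for some \((P,o,b)\in\cP\), there is a homomorphism \(\phi\colon P\to G\) with \(\phi(o)=v\) whose image induces no triangle in \(G\). If there is no such triple, let \(p(G,v)\defeq0\). Set
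\[
    \Pi(G)\defeq\sum_{v:\,d_v=d}p(G,v).
\]
The aim of this section is the following statement.

\begin{proposition}\label{prop:realize}
There is an algorithm that, given \(d\ge2\), a pattern system \(\cP\), rationals \(\theta\ge0\) and \(\epsilon>0\), and an integer \(L_0\ge1\), outputs an integer \(L\ge L_0\) and a \((d+1)\)-partite simple graph \(H\) containing \(K_{d+1}\) with the following properties.
\begin{enumerate}
\item\label{it:lower} If \(G\in\cG_d\) is connected and not complete, then \(s_H(G)\ge L\bigl(\theta\ns(G)-\Pi(G)-\epsilon v(G)\bigr)\).
\item\label{it:upper} If \(G\) is triangle-free and \(d\)-regular, then \(s_H(G)\le L\bigl(\theta v(G)-\Pi(G)+\epsilon v(G)\bigr)\).
\end{enumerate}
\end{proposition}

It is essential that all error terms below are uniform over \(\cG_d\), since we will have no bound on the order of the relevant source graphs.

\subsection{Penalizing patterns}

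Let \((P_1,o_1),\dots,(P_m,o_m)\) be connected rooted graphs, and put
\[
    J(G,v)\defeq\{i\in[m]:(P_i,o_i)\to(G,v)\}.
\]
Let \(\pi(j,J)\) be a nonnegative rational number for each \(0\le j\le d\) and \(J\subseteq[m]\), and assume that \(\pi(j,J)\le\pi(j,J')\) whenever \(J\subseteq J'\). No monotonicity in \(j\) is required. Let \(M\) be the largest value of \(\pi\).

\begin{lemma}\label{lem:penalty}
From these data one can compute a constant \(C_1\) and, for each integer \(L\ge1\), a weighted model with rational weights such that every \(G\in\cG_d\) satisfies
\[
    \Bigl|\,\log Z_G-LM\sum_vd_v^2+L\sum_v\pi(d_v,J(G,v))\Bigr|\le C_1v(G).
\]
\end{lemma}
\begin{proof}
Choose \(r\) so that each vertex of each \(P_i\) is at distance less than \(r\) from \(o_i\), and let \(q\defeq(d+1)^{2r}\). A spin is a tuple \(\sigma=(j,c,E_1,\dots,E_r)\), where \(0\le j\le d\), \(c\in[q]\), and \(E_1\subseteq\dots\subseteq E_r\) are simple graphs on \([q]\). Let \(I\) be the set of spins, and put
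\[
    \cost(\sigma)\defeq\pi(j,J(E_r,c)).
\]
Two spins \(\sigma\) and \(\sigma'=(j',c',E'_1,\dots,E'_r)\) are \emph{compatible} if \(cc'\) is an edge of both \(E_1\) and \(E_1'\), and if \(E_i\subseteq E'_{i+1}\) and \(E'_i\subseteq E_{i+1}\) for all \(i<r\). Define
\[
    \lambda_\sigma\defeq e^{-L(Mj^2+\cost(\sigma))},
    \qquad
    W(\sigma,\sigma')\defeq
    \begin{cases}e^{2LM(j+j')}&\text{if \(\sigma\) and \(\sigma'\) are compatible,}\\0&\text{otherwise.}\end{cases}
\]
Consider an assignment \(\sigma_v=(j_v,c_v,E_1(v),\dots,E_r(v))\) of spins to \(V(G)\) that is compatible along every edge. The logarithm of its weight is
\begin{equation}\label{eq:weight}
    L\sum_v\bigl(2Mj_vd_v-Mj_v^2-\cost(\sigma_v)\bigr)
    =LM\sum_vd_v^2-L\sum_v\bigl(M(j_v-d_v)^2+\cost(\sigma_v)\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:honest}
    M(j_v-d_v)^2+\cost(\sigma_v)\ge\pi(d_v,J(G,v))\qquad\text{for all }v.
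\end{equation}
This is clear if \(j_v\ne d_v\). If \(j_v=d_v\), it is enough to show that \(J(G,v)\subseteq J(E_r(v),c_v)\). Let \(xy\) be an edge of \(G\) with \(x\) at distance \(h<r\) from \(v\). Following a shortest path from \(x\) to \(v\), compatibility gives \(c_xc_y\in E_1(x)\subseteq E_{h+1}(v)\subseteq E_r(v)\). Hence, composing a homomorphism \((P_i,o_i)\to(G,v)\) with the map \(x\mapsto c_x\) gives a homomorphism \((P_i,o_i)\to(E_r(v),c_v)\). This proves \eqref{eq:honest}.

Next, we exhibit an assignment with equality in \eqref{eq:honest} at every vertex. Greedily choose \(c\colon V(G)\to[q]\) so that distinct vertices at distance at most \(2r\) receive distinct colors. Let \(j_v\defeq d_v\), and let \(E_i(v)\) consist of the pairs \(c_xc_y\) for which \(xy\in E(G)\) and \(x\) is at distance less than \(i\) from \(v\). Adjacent vertices receive compatible spins. As \(c\) is injective on the ball of radius \(r\) around \(v\), the component of \(c_v\) in \(E_r(v)\) is a copy of a subgraph of \(G\), with \(c_v\) corresponding to \(v\). Since the \(P_i\) are connected, \(J(E_r(v),c_v)\subseteq J(G,v)\), and equality in \eqref{eq:honest} follows.

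There are \(\abs I^{v(G)}\) assignments, and \(\abs I\) does not depend on \(L\). By \eqref{eq:weight} and \eqref{eq:honest}, the desired bound holds with the constant \(\log\abs I\). Finally, replace each nonzero weight by a rational number within a factor of \(2\), keeping \(W\) symmetric. This changes \(\log Z_G\) by at most \((d+1)v(G)\).
\end{proof}

\subsection{Rewarding triangles}

\begin{lemma}\label{lem:ising}
Let \(0<\delta\le1/(2d)\). The weighted model with spins \(\pm1\), vertex weights \(1/2\), and edge weights \(W(\sigma,\tau)=1+\delta\sigma\tau\) satisfies
\[
    \abs{\log Z_G-\delta^3T(G)}\le2(d\delta)^4v(G)\qquad\text{for all }G\in\cG_d.
\]
\end{lemma}
\begin{proof}
Expanding the product over the edges gives \(Z_G=\sum_F\delta^{\abs F}\), where \(F\) runs over the edge sets in which all degrees are even. Each such \(F\) is an edge-disjoint union of cycles, and \(G\) has at most \(d^\ell v(G)\) cycles of length \(\ell\). Therefore,
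\[
    \log Z_G\le\sum_{\text{cycles }Q}\log(1+\delta^{\abs Q})
    \le\delta^3T(G)+v(G)\sum_{\ell\ge4}(d\delta)^\ell
    \le\delta^3T(G)+2(d\delta)^4v(G).
\]

For the lower bound, order the triangles of \(G\). Let \(z_i\) be the sum of \(\delta^{3\abs{\mathcal F}}\) over all families \(\mathcal F\) of vertex-disjoint triangles chosen from the first \(i\). Then \(z_0=1\) and \(z_{T(G)}\le Z_G\). A triangle meets at most \(2d^2\) others, and forbidding one triangle decreases such a sum by a factor of at most \(1+\delta^3\). Hence,
\[
    \log\frac{z_i}{z_{i-1}}\ge\log\bigl(1+\delta^3(1+\delta^3)^{-2d^2}\bigr)\ge\delta^3-(2d^2+1)\delta^6.
\]
Summing over \(i\) and using \(T(G)\le d^2v(G)/6\) gives \(\log Z_G\ge\delta^3T(G)-(d\delta)^4v(G)\).
\end{proof}

\subsection{Removing the weights}

We replace a weighted model by a simple graph through random sampling, as is usual in the theory of graph limits \cite{Lov12}. Here one sample must work for source graphs of every order.

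\begin{lemma}\label{lem:sample}
Suppose that a weighted model on \(I\) has positive integer vertex weights, rational edge weights in \([0,1]\), and \(W(\sigma,\sigma)=0\) for all \(\sigma\). Then one can compute an integer \(N\) and a simple graph \(H\) with a vertex partition \((V_\sigma:\sigma\in I)\) such that \(H\) has no edge between \(V_\sigma\) and \(V_\tau\) when \(W(\sigma,\tau)=0\), and
\[
    4^{-v(G)}N^{v(G)}Z_G\le\hom(G,H)\le4^{v(G)}N^{v(G)}Z_G\qquad\text{for all }G\in\cG_d.
\]
\end{lemma}
\begin{proof}
Let \(\omega\) be the smallest positive edge weight, or \(1\) if there is none. Take disjoint sets \(V_\sigma\) of size \(N\lambda_\sigma\), and join \(x\in V_\sigma\) to \(y\in V_\tau\) independently with probability \(W(\sigma,\tau)\). By Chernoff's inequality and a union bound, for all large \(N\) there is an outcome \(H\) with the following property.
\begin{itemize}
\item[(\(*\))] For every \(\tau\in I\) and any \(j\le d\) distinct vertices \(x_i\in V_{\sigma_i}\), the number of their common neighbors in \(V_\tau\) is within a factor of \(2\) of \(N\lambda_\tau\prod_{i=1}^jW(\sigma_i,\tau)\).
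\end{itemize}
We find such \(N\) and \(H\), with \(N\ge4d^2\omega^{-d^2-d}\), by exhaustive search.

Fix an ordering of \(V(G)\) and an assignment \(\sigma\colon V(G)\to I\). We count the homomorphisms that send each \(v\) into \(V_{\sigma_v}\). There are none if \(\sigma\) has weight zero, so assume otherwise. Let
\[
    \mu_v\defeq N\lambda_{\sigma_v}\prod_{u\in N(v),\ u<v}W(\sigma_u,\sigma_v)\ge N\omega^d.
\]
Then \(\prod_v\mu_v\) is \(N^{v(G)}\) times the weight of \(\sigma\). It suffices to show that our count is within a factor of \(4^{v(G)}\) of this product.

Choose the images of the vertices in order. Call \(v\) a \emph{repeat} if it has the same image as an earlier vertex with which it has a common neighbor in \(G\). There are at most \(d^2\) such earlier vertices. If no neighbor of \(v\) is a repeat, then the earlier neighbors of \(v\) have distinct images, so (\(*\)) applies to them.

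For the lower bound, we avoid repeats. At each vertex \(v\) this leaves at least \(\mu_v/2-d^2\ge\mu_v/4\) choices.

For the upper bound, fix the set \(U\) of repeats. A vertex of \(U\) has at most \(d^2\) possible images. A vertex \(v\notin U\) has at most \(2\mu_v\) possible images if it has no neighbor in \(U\), and at most \(N\lambda_{\sigma_v}\le\omega^{-d}\mu_v\) otherwise. At most \(d\abs U\) vertices have a neighbor in \(U\). So the number of homomorphisms with repeat set \(U\) is at most
\[
    \prod_{v\in V(G)}2\mu_v\cdot\prod_{v\in U}\frac{d^2\omega^{-d^2}}{\mu_v}\le2^{v(G)}\prod_{v\in V(G)}\mu_v.
\]
Summing over the \(2^{v(G)}\) choices of \(U\) finishes the proof.
\end{proof}

\subsection{Combining the factors}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Let \(\rho\) be such that every vertex of \(P\) is within distance \(\rho\) of \(o\) for all \((P,o,b)\in\cP\). Put
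\[
    a\defeq(d+1)^{\rho+1},\qquad A_j\defeq a\binom j2+\theta\quad(0\le j\le d).
\]
Let \(\bar p(G,v)\) be the largest \(b\) such that \((P,o)\to(G,v)\) for some \((P,o,b)\in\cP\), or \(0\) if there is none. Thus \(\bar p\) is defined like \(p\), but without the restriction on triangles. Let
\[
    \pi_v\defeq\begin{cases}
        A_{d_v}&\text{if \(v\) is simplicial,}\\
        \bar p(G,v)&\text{if \(v\) is non-simplicial and \(d_v=d\),}\\
        0&\text{otherwise.}
    \end{cases}
\]
Take as rooted graphs those in \(\cP\) together with \(K_1,\dots,K_{d+1}\). Then \(\pi_v\) has the form \(\pi(d_v,J(G,v))\), and \(\pi\) is increasing in its second argument because \(A_d\ge1\). Define
\[
    F(G)\defeq3aT(G)-\sum_v\pi_v=\sum_v(at_v-\pi_v).
\]

\step{Construction of \(H\)}
Let \(\delta\le1/(2d)\) be a positive rational and \(L\) a positive integer, both to be chosen. Form the tensor product of the model in Lemma~\ref{lem:penalty}, of \(\lceil3aL/\delta^3\rceil\) copies of the model in Lemma~\ref{lem:ising}, and of \(K_{d+1}\). The last factor makes the diagonal zero, and it contributes between \(1\) and \((d+1)^{v(G)}\) to the partition function of each \(G\in\cG_d\). Multiply all vertex weights by one constant and all edge weights by another so that Lemma~\ref{lem:sample} applies, and let \(H\) be the resulting graph. It is \((d+1)\)-partite because of the factor \(K_{d+1}\).

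The three lemmas show that, for some function \(\gamma\) of the degree and all \(G\in\cG_d\),
\begin{equation}\label{eq:approx}
    \Bigl|\,\log\hom(G,H)-LF(G)-\sum_v\gamma(d_v)\Bigr|\le(C_2+6ad^4\delta L)\,v(G).
\end{equation}
Here \(\gamma\) absorbs the term \(LMd_v^2\), the two scaling constants, and \(\log N\), while \(C_2\) is computable and does not depend on \(\delta\) or \(L\). In particular, \(H\) contains \(K_{d+1}\). Choose \(\delta\) and then \(L\ge L_0\) so that the right-hand side of \eqref{eq:approx} is at most \(\epsilon Lv(G)/2\).

\step{The surplus}
Apply \eqref{eq:approx} to \(G\) and to the cliques \(K_{d_v+1}\). The terms involving \(\gamma\) cancel, and \(F(K_{j+1})/(j+1)=a\binom j2-A_j=-\theta\). Hence,
\begin{equation}\label{eq:surplus}
    \abs{s_H(G)-LF^\flat(G)}\le\epsilon Lv(G),
    \qquad\text{where}\quad
    F^\flat(G)\defeq\sum_v(at_v-\pi_v+\theta).
\end{equation}
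A simplicial vertex has \(t_v=\binom{d_v}2\) and contributes nothing to \(F^\flat(G)\).

If \(G\) is triangle-free and \(d\)-regular, then no vertex is simplicial and \(\bar p=p\). So \(F^\flat(G)=\theta v(G)-\Pi(G)\), which proves~\ref{it:upper}.

Now let \(G\) be connected and not complete, and let \(t^*\) be the sum of \(t_v\) over its non-simplicial vertices. By Lemma~\ref{lem:simplicial}(2),
\[
    F^\flat(G)=at^*+\theta\ns(G)-\sum_{v:\,d_v=d}\bar p(G,v).
\]
If \(\bar p(G,v)\ne p(G,v)\), then \(v\) is within distance \(\rho\) of a triangle. By Lemma~\ref{lem:simplicial}(1), \(v\) is then within distance \(\rho+1\) of a non-simplicial vertex that lies in a triangle. At most \((d+1)^{\rho+1}t^*=at^*\) vertices have this property, and \(\bar p\le1\). Therefore \(F^\flat(G)\ge\theta\ns(G)-\Pi(G)\), which proves~\ref{it:lower}.
\end{proof}

We can already prescribe a counterexample.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
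Note that \(G_0\) is connected and not complete. Let \(\cP\) consist of the triples \((G_0,o,1)\) for \(o\in V(G_0)\), and apply Proposition~\ref{prop:realize} with \(\theta=1/2\) and \(\epsilon=1/(4(d+1))\). Since \(\Pi(G_0)=v(G_0)\), part~\ref{it:upper} gives \(s_H(G_0)<0\).

Let \(G\in\cG_d\) be connected, not complete, and not isomorphic to \(G_0\). Suppose that the image of a homomorphism \(G_0\to G\) induces no triangle. The homomorphism is injective, since identifying the ends of a path of length three creates a triangle. As \(G_0\) is \(d\)-regular, the image is a component of \(G\) isomorphic to \(G_0\), a contradiction. Hence \(\Pi(G)=0\), and part~\ref{it:lower} together with Lemma~\ref{lem:simplicial} gives \(s_H(G)>0\). Finally, \eqref{eq:cm} is an equality for cliques and is trivial outside \(\cG_d\).
\end{proof}

\section{Encoding subgroup tests in regular graphs}\label{sec:encode}

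In this section we construct pattern systems whose largest possible density in \(\cG_d\) is proportional to a sofic value.

\begin{proposition}\label{prop:encode}
There is \(d_0\) such that, for each \(d\ge d_0\), an algorithm transforms a subgroup test \(\cT\) into a pattern system \(\cP\) and a rational \(\mu>0\) with the following properties.
\begin{enumerate}
\item\label{it:complete} For every finite action \(X\), some triangle-free \(d\)-regular graph \(G\) has \(\Pi(G)\ge\mu\val(\cT,X)\,v(G)\).
\item\label{it:sound} Every \(G\in\cG_d\) has \(\Pi(G)\le\mu\val(\cT)\,n_d(G)\), where \(n_d(G)\) is the number of vertices of degree \(d\).
\end{enumerate}
\end{proposition}

\subsection{Gadgets that cannot fold}

Our gadgets are random subgraphs of a binary analogue of the Borsuk graph.

\begin{lemma}\label{lem:gadgets}
For all sufficiently large \(d\), there are six triangle-free \(d\)-regular graphs of distinct orders, in each of which any two distinct vertices are joined by seven edge-disjoint paths of length three.
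\end{lemma}
\begin{proof}
For a large integer \(h\), put \(m\defeq3h+1\), and let \(B_h\) be the set of vectors in \(\FF_2^m\) of Hamming weight at most \(h\). We identify vectors with subsets of \([m]\).

\step{Many representations}
We claim that, for each \(u\in\FF_2^m\) other than the all-ones vector \(\bone\), there are \(m^2\) pairwise disjoint three-element subsets of \(B_h\), each with sum \(u\). We first describe a random such subset \(\{x_1,x_2,x_3\}\). If \(\abs u\ge h\), let \(x_1,x_2,x_3\) be a uniformly random partition of \(u\) into parts of prescribed sizes that are as equal as possible. If \(\abs u<h\), fix such a partition \(u_1,u_2,u_3\), choose disjoint sets \(a_1,a_2,a_3\subseteq[m]\setminus u\) of size \(\lfloor h/4\rfloor\) uniformly at random, and let
\[
    x_1\defeq u_1+a_2+a_3,\qquad x_2\defeq u_2+a_1+a_3,\qquad x_3\defeq u_3+a_1+a_2.
\]
In both cases the \(x_i\) are distinct, lie in \(B_h\), and sum to \(u\). Also, each \(x_i\) is uniformly distributed on a set of at least \(2^{\lfloor h/3\rfloor}\) vectors. So the random triple meets a given set of at most \(3m^2\) vectors with probability at most \(9m^22^{-\lfloor h/3\rfloor}<1\). The claim follows by choosing the triples one at a time.

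\step{Adjusting the degree}
Since \(\binom m{h+1}\le2\binom mh\), we have \(\abs{B_h}\le\abs{B_{h+1}}\le24\abs{B_h}\). Hence, for large \(d\), there are six consecutive large values of \(h\) with \(d\le\abs{B_h}\le24^6d\). Fix one of them, and retain each element of \(B_h\) independently with probability \(d/(4\abs{B_h})\). This probability is bounded below by an absolute constant. By Markov's inequality, at most \(d\) elements are retained with probability at least \(3/4\). For each \(u\ne\bone\), the probability that fewer than seven of its \(m^2\) triples are fully retained is \(e^{-\Omega(m^2)}\), and there are fewer than \(2^m\) choices of \(u\). After adding further elements if necessary, we obtain a set \(S\subseteq B_h\) of size exactly \(d\) that contains seven disjoint triples with sum \(u\) for every \(u\ne\bone\).

Consider the Cayley graph of \(\FF_2^m\) with connection set \(\bone+S\). It is \(d\)-regular. It is triangle-free because a sum of three elements of \(S\) has weight at most \(3h<m\), and so differs from \(\bone\). Given distinct vertices \(y\) and \(z\), each triple in \(S\) with sum \(y+z+\bone\) gives a path of length three from \(y\) to \(z\). Disjoint triples use different generators, so they give edge-disjoint paths. The six values of \(h\) give six distinct orders.
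\end{proof}

From now on, fix \(d\) large enough for Lemma~\ref{lem:gadgets}, and fix six graphs as in that lemma. Delete two disjoint edges from each of two of them, and call the results \(R_0\) and \(R_1\). Delete one edge from each of the other four, and call the results \(S_\alpha^+,S_\alpha^-,S_\beta^+,S_\beta^-\). These six graphs are the \emph{gadgets}, and their vertices of degree \(d-1\) are their \emph{ports}. Thus \(R_0\) and \(R_1\) have four ports each, and the other gadgets have two each. Any two distinct vertices of a gadget are joined in it by five edge-disjoint paths of length three.

A \emph{site} in a graph \(G\in\cG_d\) is the set of vertices in the image of an injective homomorphism from a gadget to \(G\). That gadget is the \emph{role} of the site. The role is determined by the size of the site.

\begin{lemma}\label{lem:sites}
Let \(G\in\cG_d\).
\begin{enumerate}
\item A homomorphism from a gadget to \(G\) whose image induces no triangle is injective.
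\item The number of edges leaving a site is at most the number of ports of its role. If equality holds, then all vertices of the site have degree \(d\) in \(G\).
\item Any two sites are equal or disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
The first statement holds because any two vertices of a gadget are joined by a path of length three. For the second, an edge can leave a site only at the image of a port, and at most one edge leaves at each port. For the third, suppose that a site \(U'\) contains a vertex of a site \(U\) and a vertex outside \(U\). These two vertices are joined by five edge-disjoint paths, so at least five edges leave \(U\). This contradicts the second statement. Hence, if \(U\) and \(U'\) intersect, each contains the other.
\end{proof}

\subsection{Encoding}

Let \(\cT=(k,K,f)\), let \(r\ge1\) bound the lengths of the words in \(K\), and put
\[
    q\defeq2\abs K+1,\qquad\ell\defeq2q+k+1.
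\]
A \emph{labeled partial action} is a finite set \(Y\) together with partial injections \(s_1,\dots,s_k\) of \(Y\) and a labeling \(\chi\colon Y\to[q]\). The labels will certify that a word does not fix a point, which a pattern cannot express directly. We identify \(\ZZ_\ell\) with \(\{0,\dots,\ell-1\}\) and let \(s_i\) be the identity map of \(Y\) for \(i\in\ZZ_\ell\setminus[k]\).

We construct a graph \(\Gamma(Y)\) as follows. For each \((y,i)\in Y\times\ZZ_\ell\), take five disjoint gadgets. One is the \emph{center} \(R(y,i)\), which is a copy of \(R_1\) if \(i\in\{0,\chi(y)\}\) and a copy of \(R_0\) otherwise. The other four are the \emph{satellites} \(S_\alpha^\pm(y,i)\) and \(S_\beta^\pm(y,i)\), which are copies of the gadgets with the same names. To \emph{link} two gadgets means to add an edge between a port of one and a port of the other. We add the following links:
\begin{itemize}
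\item \(R(y,i)\) is linked to each of its four satellites;
\item \(S_\alpha^+(y,i)\) is linked to \(S_\alpha^-(y,i+1)\);
\item \(S_\beta^+(y,i)\) is linked to \(S_\beta^-(s_iy,i)\) whenever \(s_iy\) is defined.
\end{itemize}
If \(s_iy\) is undefined, we link \(S_\beta^+(y,i)\) to a new copy of \(S_\beta^-\) instead. If \(s_i^{-1}y\) is undefined, we link \(S_\beta^-(y,i)\) to a new copy of \(S_\beta^+\). Each gadget reserves one fixed port for each kind of link, so no port is used twice.

The \emph{block} of \(y\) consists of the \(5\ell\) gadgets indexed by \(\{y\}\times\ZZ_\ell\). Exactly two of its centers are copies of \(R_1\), so its number of vertices, \(\nu\), does not depend on \(y\). Put
\[
    \mu\defeq v(R_1)/\nu.
\]
The ends of a link have no common neighbor, so \(\Gamma(Y)\) is triangle-free. If all the \(s_i\) are permutations, then \(\Gamma(Y)\) is \(d\)-regular and has \(\nu\abs Y\) vertices.

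A \emph{window} is a labeled partial action \(Y\) with \(\abs Y\le(2k+1)^r\), together with a point \(y\in Y\), such that
\begin{itemize}
\item every point of \(Y\) can be reached from \(y\) by the maps \(s_i^{\pm1}\);
\item for each \(w\in K\), the point \(wy\) is defined, letter by letter, and \(\chi(wy)=\chi(y)\) holds only if \(wy=y\).
\end{itemize}
Up to isomorphism there are finitely many windows, and they can be listed. For a window, \(\Gamma(Y)\) is connected. Let \(\cP\) consist of all triples
\[
    \bigl(\Gamma(Y),\ o,\ f(\{w\in K:wy=y\})\bigr),
\]
where \((Y,y)\) is a window and \(o\) is a vertex of \(R(y,0)\).

\begin{proof}[Proof of Proposition~\ref{prop:encode}\ref{it:complete}]
Given a finite action \(X\), join \(x\) to \(wx\) whenever \(w\in K\) and \(wx\ne x\). The resulting graph has maximum degree at most \(2\abs K\), so it has a proper coloring \(\chi\colon X\to[q]\). With this labeling, \(G\defeq\Gamma(X)\) is triangle-free and \(d\)-regular. For \(x\in X\), let \(Y\) be the set of images of \(x\) under words of length at most \(r\), with the labels and partial injections inherited from \(X\). Then \((Y,x)\) is a window, and \(\Gamma(Y)\) is a subgraph of \(G\). Hence \(p(G,v)\ge f(x)\) for each vertex \(v\) of \(R(x,0)\), and
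\[
    \Pi(G)\ge v(R_1)\sum_{x\in X}f(x)=\mu\val(\cT,X)\,v(G).\qedhere
\]
\end{proof}

\subsection{Decoding}

\begin{proof}[Proof of Proposition~\ref{prop:encode}\ref{it:sound}]
Let \(G\in\cG_d\) be arbitrary. We extract a finite action from \(G\). Two distinct sites are \emph{adjacent} if some edge joins them. We call the roles \(S_\alpha^+\) and \(S_\alpha^-\) \emph{opposite}, and likewise \(S_\beta^+\) and \(S_\beta^-\).

\step{Cells}
A \emph{cell} consists of a site of role \(R_0\) or \(R_1\), called its center, and four satellite sites of roles \(S_\alpha^+,S_\alpha^-,S_\beta^+,S_\beta^-\), such that each satellite is adjacent both to the center and to a site of the opposite role. The cell is \emph{marked} if its center has role \(R_1\). By Lemma~\ref{lem:sites}, these adjacencies account for all edges that leave the five sites, and all vertices of a cell have degree \(d\). In particular, any one of the five sites determines the cell, so distinct cells are vertex-disjoint.

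For cells \(z\) and \(z'\), write \(\alpha z=z'\) if the \(S_\alpha^+\)-satellite of \(z\) is adjacent to the \(S_\alpha^-\)-satellite of \(z'\). Define \(\beta z\) in the same way. A satellite is adjacent to exactly one site of the opposite role, so \(\alpha\) and \(\beta\) are partial injections of the set of cells.

\step{Points}
A cell \(x\) is a \emph{point with label} \(c\in[q]\) if \(\alpha^\ell x=x\) and
\[
    \{i\in\ZZ_\ell:\alpha^ix\text{ is marked}\}=\{0,c\}.
\]
Since \(\ell>2q\), no nontrivial translate of \(\{0,c\}\) in \(\ZZ_\ell\) has the form \(\{0,c'\}\) with \(c'\in[q]\). So the \(\alpha\)-orbit of a point has exactly \(\ell\) cells and contains no other point. These cells contain \(\nu\) vertices in total. Thus the set \(X\) of points satisfies
\begin{equation}\label{eq:points}
    \abs X\le n_d(G)/\nu.
\end{equation}
For \(i\in[k]\) and \(x\in X\), put \(s_ix\defeq\alpha^{-i}\beta\alpha^ix\) whenever this cell is defined and is a point. Each \(s_i\) is a partial injection of \(X\), and we extend it arbitrarily to a permutation. This defines an action of the free group on \(X\).

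\step{Patterns}
Suppose that \(p(G,v)>0\). Take a window \((Y,y)\) and a homomorphism \(\phi\colon\Gamma(Y)\to G\) that witness the value \(p(G,v)\). By Lemma~\ref{lem:sites}(1), \(\phi\) maps each gadget onto a site of the same role. Linked gadgets have different roles, so their images are distinct and adjacent. Hence, for each \((y',i)\in Y\times\ZZ_\ell\), the five gadgets indexed by \((y',i)\) are mapped onto a cell \(\phi(y',i)\). Moreover,
\[
    \alpha\,\phi(y',i)=\phi(y',i+1),
    \qquad
    \beta\,\phi(y',i)=\phi(s_iy',i)\quad\text{if \(s_iy'\) is defined}.
\]
It follows that \(\hat\phi(y')\defeq\phi(y',0)\) is a point with label \(\chi(y')\), and that \(\hat\phi(s_iy')=s_i\hat\phi(y')\) whenever \(s_iy'\) is defined.

Let \(x\defeq\hat\phi(y)\) and \(w\in K\). Then \(wx=\hat\phi(wy)\). If \(wy=y\), then \(wx=x\). If \(wy\ne y\), then \(\chi(wy)\ne\chi(y)\), so the points \(wx\) and \(x\) have different labels and are distinct. We conclude that \(v\) lies in the center of the point \(x\) and that \(p(G,v)=f(x)\).

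If \(X\) is empty, this shows that \(\Pi(G)=0\). Otherwise, since the center of a point has \(v(R_1)\) vertices, \eqref{eq:points} gives
\[
    \Pi(G)\le v(R_1)\sum_{x\in X}f(x)\le v(R_1)\val(\cT)\abs X\le\mu\val(\cT)\,n_d(G).\qedhere
\]
\end{proof}

\section{Undecidability}\label{sec:undecidable}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take \(d_0\) from Proposition~\ref{prop:encode}, and fix \(d\ge d_0\) and \(C>1\). Let \(\cT\) be a subgroup test, and let \(\tau\ge0\) and \(\eta>0\) be rational. Compute \(\cP\) and \(\mu\) by Proposition~\ref{prop:encode}. Then apply Proposition~\ref{prop:realize} with
\[
    \theta\defeq\mu\tau,\qquad\epsilon\defeq\frac{\mu\eta}{2(d+1)},
\]
and with \(L_0\) so large that \(L_0\epsilon\ge\log C\). Call the resulting graph \(H_\tau\).

Suppose that \(\val(\cT)\le\tau-\eta\), and let \(G\in\cG_d\) be connected and not complete. By Lemma~\ref{lem:simplicial}(2), \(n_d(G)\le\ns(G)\), so Proposition~\ref{prop:encode}\ref{it:sound} gives \(\Pi(G)\le\mu(\tau-\eta)\ns(G)\). By Proposition~\ref{prop:realize}\ref{it:lower} and Lemma~\ref{lem:simplicial}(1),
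\[
    s_{H_\tau}(G)\ge L\bigl(\mu\eta\ns(G)-\epsilon v(G)\bigr)\ge L\epsilon v(G)\ge v(G)\log C.
\]
So \(H_\tau\) satisfies (A).

Suppose instead that \(\val(\cT)>\tau+\eta\). By Proposition~\ref{prop:encode}\ref{it:complete}, some triangle-free \(d\)-regular graph \(G\) has \(\Pi(G)\ge\mu(\tau+\eta)v(G)\). By Proposition~\ref{prop:realize}\ref{it:upper},
\[
    s_{H_\tau}(G)\le L(\epsilon-\mu\eta)v(G)\le-v(G)\log C.
\]
So \(H_\tau\) satisfies (B).

Now assume that an algorithm as in the theorem exists. If it accepts \(H_\tau\), then \(\val(\cT)\le\tau+\eta\). If it rejects \(H_\tau\), then \(\val(\cT)>\tau-\eta\). Run it for \(\tau=0,\eta,2\eta,\dots\) until it first accepts, say at \(\tau^*\). This must happen once \(\tau\ge1+\eta\). Then \(\tau^*-2\eta<\val(\cT)\le\tau^*+\eta\), where the first inequality is trivial if \(\tau^*=0\). As \(\eta\) is arbitrary, this contradicts Theorem~\ref{thm:sofic}.
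\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:criterion}, a \((d+1)\)-partite graph that contains \(K_{d+1}\) and satisfies (A) is clique-minimizing. A graph satisfying (B) is not. So a decision procedure would contradict Theorem~\ref{thm:gap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:logic}]
For given simple graphs \(G\) and \(H\), raising \eqref{eq:cm} to a suitable power turns it into an inequality between integers, which can be checked. A computable bound as in (1) would therefore decide clique minimization. So would a list as in (2), since we could run it in parallel with a search for a counterexample. If ZFC is consistent, then it does not prove clique minimization for any graph that has a counterexample, because it can verify that counterexample. If it proved clique minimization for all other graphs, then enumerating its proofs would give a list as in (2). This proves (3).
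\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let \(\xi\defeq\hom(K_{d+1},H)^{1/(d+1)}\), which can be computed from \(H\) to any precision. Apply Theorem~\ref{thm:gap} with \(C^3\) in place of \(C\). In case (A) we have \(m_d(H)=\xi\), and in case (B) we have \(m_d(H)\le\xi/C^3\). Deciding whether \(m_d(H)=\xi\), or estimating \(m_d(H)\) within a factor of \(C\), would distinguish the two cases.
\end{proof}

\section{Robust clique minimization}\label{sec:robust}

We now prove Theorem~\ref{thm:robust}. The only source graph needed for the converse direction is the path \(P_3\) on three vertices. The point is that a rescaled blow-up assigns different fugacities to vertices of different degrees. For a nonnegative vector \(\bz\in\RR^I\), write
\[
    Z_3(\bz)\defeq\sum_{a,b,c\in I}z_az_bz_c\,H(a,b)H(b,c)H(a,c).
\]

\begin{lemma}\label{lem:path}
If \(H\) is robustly clique-minimizing, then all nonnegative \(\bx,\bz\in\RR^I\) satisfy
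\begin{equation}\label{eq:path}
    \sum_{\sigma\in I}z_\sigma(H\bx)_\sigma^2\ge(\bx^\top H\bx)\,Z_3(\bz)^{1/3}.
\end{equation}
\end{lemma}
\begin{proof}
Both sides are continuous, and both are homogeneous of degree three in \((\bx,\bz)\). So we may assume that \(\bx\) and \(\bz\) are positive and that each \(x_\sigma^2/z_\sigma\) is an integer. Let \(H'\) be the rescaled blow-up with \(x_\sigma^2/z_\sigma\) copies of each spin \(\sigma\), each scaled by \(y=z_\sigma/x_\sigma\). Over the copies of \(\sigma\), the numbers \(y\) sum to \(x_\sigma\) and their squares sum to \(z_\sigma\). Hence \(\hom(P_3,H')\) is the left-hand side of \eqref{eq:path}, while \(\hom(K_2,H')=\bx^\top H\bx\) and \(\hom(K_3,H')=Z_3(\bz)\). Thus \eqref{eq:path} is \eqref{eq:cm} for \(P_3\) and \(H'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
A rescaled blow-up of \(H\) has the form \(Q^\top HQ\), so it has no more positive eigenvalues than \(H\). Antiferromagnetic models are therefore robustly clique-minimizing by \cite[Theorem~1.1]{LS26}. If \(\hom(K_3,H)=0\), then the same holds for each rescaled blow-up \(H'\). In that case \(\kappa_{H'}(G)=0\) unless every component of \(G\) is \(K_1\) or \(K_2\), and for such \(G\) there is equality in \eqref{eq:cm}.

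Conversely, suppose that \(H\) is robustly clique-minimizing and that \(\hom(K_3,H)>0\). We show that \(H\) is antiferromagnetic. We may delete the zero rows of \(H\) and the corresponding columns. Let \(\be_\sigma\) denote the standard basis vectors of \(\RR^I\).

\step{Models with a loop}
Suppose that \(H(0,0)>0\) for a spin \(0\). Taking \(\bz=\be_0\) in \eqref{eq:path} gives \((H\bx)_0^2\ge H(0,0)\,\bx^\top H\bx\). This forces \(H(0,\sigma)>0\) for all \(\sigma\). Indeed, if \(H(0,\sigma)=0\), choose \(\tau\) with \(H(\sigma,\tau)>0\) and let \(\bx=\be_\sigma+\epsilon\be_\tau\). The left-hand side is then \(O(\epsilon^2)\), whereas the right-hand side is at least \(2\epsilon H(0,0)H(\sigma,\tau)\).

Rescaling the spins affects neither the hypothesis nor the conclusion, so we may assume that \(H(0,\sigma)=1\) for all \(\sigma\). Write \(H=\bone\bone^\top+\Phi\), so that \(\Phi\be_0=0\). Fix nonnegative \(\bx',\bz'\in\RR^I\). For small \(\epsilon>0\), let \(\bx\) and \(\bz\) be obtained from \(\epsilon\bx'\) and \(\epsilon\bz'\) by adding the multiples of \(\be_0\) that make their coordinate sums equal to \(1\). Then
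\begin{align*}
    \sum_\sigma z_\sigma(H\bx)_\sigma^2&=1+2\epsilon^2\,\bz'^\top\Phi\bx'+O(\epsilon^3),\\
    \bx^\top H\bx&=1+\epsilon^2\,\bx'^\top\Phi\bx',\\
    Z_3(\bz)&=1+3\epsilon^2\,\bz'^\top\Phi\bz'+O(\epsilon^3).
\end{align*}
Comparing the terms of order \(\epsilon^2\) in \eqref{eq:path} gives \((\bx'-\bz')^\top\Phi(\bx'-\bz')\le0\). Every real vector is a difference of two nonnegative vectors, so \(\Phi\) is negative semidefinite. Hence \(H\) has at most one positive eigenvalue.

\step{Simple graphs}
It remains to treat the case where \(H\) is a simple graph that contains a triangle and has no isolated vertices. We claim that every vertex \(u\) is adjacent to at least two vertices of every triangle \(abc\). Suppose that \(u\) is adjacent to neither \(a\) nor \(b\). Choose a neighbor \(u'\) of \(u\), and let
\[
    \bx=\be_u+\epsilon\be_{u'},\qquad\bz=\be_a+\be_b+\epsilon^2\be_c.
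\]
For \(0<\epsilon\le1\), the left-hand side of \eqref{eq:path} is at most \(6\epsilon^2\), and the right-hand side equals \(2\epsilon(6\epsilon^2)^{1/3}\). This is a contradiction for small \(\epsilon\), which proves the claim.

By the claim, the two ends of any edge have a common neighbor in a fixed triangle, so every edge lies in a triangle. Applying the claim again, every vertex is adjacent to at least one end of every edge. Thus non-adjacency is transitive, and \(H\) is a complete multipartite graph. It is a blow-up of a clique, so it is antiferromagnetic.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The constant \(d_0\) comes only from Lemma~\ref{lem:gadgets}, and we made no attempt to optimize it. Proposition~\ref{prop:realize} holds for every \(d\ge2\), so a different encoding might reach much smaller degrees.

\begin{problem}
Is it decidable whether \(K_4\) minimizes \(\hom(G,H)^{1/v(G)}\) among cubic graphs?
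\end{problem}

Our targets have many spins, and they use hard constraints to make \eqref{eq:cm} trivial in large degree. We do not know whether clique minimization is decidable for rational models with strictly positive entries, or for rational models with a fixed number of spins. Finally, Theorem~\ref{thm:robust} does not cover weighted models with zero diagonal, and their robust classification remains open.

\begin{thebibliography}{JNVWY20}

\bibitem[AL07]{AL07}
D.~Aldous and R.~Lyons.
\emph{Processes on unimodular random networks}.
Electron. J. Probab. 12 (2007), 1454--1508.

\bibitem[BCKL13]{BCKL13}
C.~Borgs, J.~Chayes, J.~Kahn, and L.~Lov\'asz.
\emph{Left and right convergence of graphs with bounded degree}.
Random Structures Algorithms 42 (2013), 1--28.

\bibitem[BCLV24]{BCLV24}
L.~Bowen, M.~Chapman, A.~Lubotzky, and T.~Vidick.
\emph{The Aldous--Lyons conjecture I: Subgroup tests}.
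arXiv:2408.00110.

\bibitem[BCV25]{BCV25}
L.~Bowen, M.~Chapman, and T.~Vidick.
\emph{The Aldous--Lyons conjecture II: Undecidability}.
arXiv:2501.00173.

\bibitem[Csi16]{Csi16}
P.~Csikv\'ari.
\emph{Extremal regular graphs: the case of the infinite regular tree}.
arXiv:1612.01295.

\bibitem[CR14]{CR14}
J.~Cutler and A.~J. Radcliffe.
\emph{The maximum number of complete subgraphs in a graph with given maximum degree}.
J. Combin. Theory Ser. B 104 (2014), 60--71.

\bibitem[HH93]{HH93}
R.~H\"aggkvist and P.~Hell.
\emph{Universality of \(A\)-mote graphs}.
European J. Combin. 14 (1993), 23--27.

\bibitem[HN11]{HN11}
H.~Hatami and S.~Norine.
\emph{Undecidability of linear inequalities in graph homomorphism densities}.
J. Amer. Math. Soc. 24 (2011), 547--565.

\bibitem[HN04]{HN04}
P.~Hell and J.~Ne\v{s}et\v{r}il.
\emph{Graphs and homomorphisms}.
Oxford University Press, 2004.

\bibitem[IR95]{IR95}
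Y.~E. Ioannidis and R.~Ramakrishnan.
\emph{Containment of conjunctive queries: beyond relations as sets}.
ACM Trans. Database Syst. 20 (1995), 288--324.

\bibitem[JNVWY20]{JNVWY20}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright, and H.~Yuen.
\emph{\(\mathrm{MIP}^*=\mathrm{RE}\)}.
arXiv:2001.04383.

\bibitem[LS26]{LS26}
J.~Lee and J.~Seo.
\emph{Antiferromagnetic models are clique-minimizing}.
arXiv:2608.17920.

\bibitem[Lov12]{Lov12}
L.~Lov\'asz.
\emph{Large networks and graph limits}.
American Mathematical Society, 2012.

\bibitem[SSSZ19]{SSSZ19}
A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao.
\emph{The number of independent sets in an irregular graph}.
J. Combin. Theory Ser. B 138 (2019), 172--195.

\bibitem[SSSZ20]{SSSZ20}
A.~Sah, M.~Sawhney, D.~Stoner, and Y.~Zhao.
\emph{A reverse Sidorenko inequality}.
Invent. Math. 221 (2020), 665--711.

\bibitem[Ser18]{Ser18}
L.~Sernau.
\emph{Graph operations and upper bounds on graph homomorphism counts}.
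J. Graph Theory 87 (2018), 149--163.

\bibitem[Zha17]{Zha17}
Y.~Zhao.
\emph{Extremal regular graphs: independent sets and graph homomorphisms}.
Amer. Math. Monthly 124 (2017), 827--843.

\end{thebibliography}

\end{document}
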